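\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\title[Instability of excited solitary waves]{Instability of excited solitary waves \\ in a coupled system of long and short waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Korteweg--de Vries (KdV) equation coupled to a linear Schr\"odinger (LS) equation has solitary waves whose short-wave component changes sign. We prove that these excited waves are spectrally and orbitally unstable near every bifurcation from the KdV soliton, at every speed, apart from finitely many couplings for each branch. We then prove instability arbitrarily far from the bifurcations, at all small speeds outside a discrete set. The Fermi golden rule is not assumed. It is deduced from non-resonance conditions, which for all but countably many couplings hold at all but countably many points of each global branch. The discrete set cannot be removed: an explicit excited wave is spectrally stable for an infinite sequence of speeds.
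\end{abstract}

\maketitle

\section{Introduction}

A long wave $u$ that interacts with the envelope $\psi$ of a short wave is described, in normalized variables, by the KdV--LS system
\begin{equation}\label{pde}
\begin{cases}
u_t+uu_x+u_{xxx}+(|\psi|^2)_x=0,\\
i\psi_t+\psi_{xx}+ku\psi=0.
\end{cases}
\end{equation}
We take $k>0$. Systems of this type arise for capillary--gravity waves \cite{KSK} and for the surface signature of internal waves \cite{CGS}.

Orbital stability has been proved for an explicit family of solitary waves in \cite{Chen}, and for sets of constrained energy minimizers of closely related systems in \cite{AA,AB}. Hornick and Pelinovsky \cite{HP} found a sequence of branches that bifurcate from the KdV soliton. The first branch consists of constrained minimizers. On the others the short wave changes sign, and the waves are saddle points of the constrained energy. Their spectral and orbital instability was left open in \cite{HP}.

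The difficulty is that the negative directions of the energy can be carried by imaginary eigenvalues embedded in the continuous spectrum. Such eigenvalues become unstable if they are coupled to radiation \cite{Gr,CPV,Cu}. This condition, the Fermi golden rule, is usually imposed as a hypothesis or achieved by perturbing the equation.

{\em The purpose of this work is to prove the instability of excited waves for the system \eqref{pde} itself, both near and far from the bifurcations, and to show that it has exceptions.}

Near the bifurcations we evaluate the golden rule in closed form. Far from them we consider waves of small speed. This is the regime of the internal wave problem, where the Schr\"odinger coefficients are of size $\epsilon^{-1}$ and the normalization in \cite[Section 1]{HP} turns speeds of order one into speeds of order $\epsilon^2$. In this regime the coupling to the KdV radiation is smaller than any power of the speed. Such quantities are normally computed from the complex singularities of the profile \cite{SK,BGLP}, but here neither the profile nor its singularities are known. We show instead that a coupling which vanishes identically forces the eigenfunction to be holomorphic at infinity in the spectral parameter, and that this is incompatible with the exponential tail of the profile. The closest precedent known to us is the analytic continuation of radiation conditions for the explicit sine--Gordon breathers in \cite{BMW,De}.

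Section \ref{s2} states the results. Section \ref{s3} reduces the stability problem to a scalar equation. Sections \ref{s4}, \ref{s5}, and \ref{s6} treat the bifurcating branches, general profiles, and the stable excited waves, respectively.

\section{Main results}\label{s2}

\subsection{Profiles of traveling waves}

Write $k=P(P+1)/12$ with $P>0$. For $\ve,\alpha>0$, we set $c=4\ve^2$, $\omega=-\ve^2\alpha^2-c^2/4$, and
\begin{equation}\label{wave}
u=\ve^2U(y),\quad \psi=\ve^2A(y)e^{i\Theta},\qquad y=\ve(x-ct),\quad \Theta=\tfrac c2(x-ct)-\omega t.
\end{equation}
This is a solitary wave of speed $c$ if the real {\em profile} $(U,A)\in H^2(\R)\times H^2(\R)$ solves
\begin{equation}\label{ode}
U''-4U+\tfrac12U^2+A^2=0,\qquad A''-\alpha^2A+kUA=0.
\end{equation}
Thus one profile gives a wave of every speed. The stability of the wave depends on $c$, because \eqref{pde} has no scaling symmetry. Profiles are smooth and decay exponentially. We put
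\[
L=-\partial_y^2+4-U,\qquad H=-\partial_y^2+\alpha^2-kU.
\]
The profile is {\em excited} if $A$ changes sign. Since $HA=0$, the operator $H$ then has a negative eigenvalue.

The KdV soliton is $U_0=12\sech^2y$, $A=0$. The operator $-\partial_y^2-kU_0$ has the eigenvalues $-(P-n)^2$, $0\le n<P$, with normalized eigenfunctions
\[
g_n=(\sech y)^{P-n}\,C_n(\tanh y),
\]
where $C_n$ is a polynomial of degree $n$ and parity $n$. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, applied in the corresponding parity class as in \cite{HP}, there is an analytic {\em local branch}
\begin{equation}\label{branch}
\alpha=P-n+O(a^2),\qquad U=U_0+O(a^2),\qquad A=ag_n+O(a^3).
\end{equation}
It is the branch $j=n+1$ of \cite{HP}, and it is excited for $n\ge1$. A {\em global branch} is any continuous curve $\theta\mapsto(\alpha,U,A)\in(0,\infty)\times H^2\times H^2$ of solutions that extends \eqref{branch} and has a real-analytic parametrization near each point, as in \cite{BT}.

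If $\alpha$ is irrational, Poincar\'e's linearization theorem \cite{Ar} on the stable manifold of \eqref{ode} gives expansions
\begin{equation}\label{tail}
U=\sum_{l,m\ge0}U_{lm}e^{-(2l+m\alpha)y},\qquad A=\sum_{l,m\ge0}A_{lm}e^{-(2l+m\alpha)y},
\end{equation}
which converge for large $y$. Only even $m$ occur in $U$ and only odd $m$ in $A$. All coefficients are determined by $U_{10}$ and $A_{01}$, and $A_{01}\ne0$ unless $A=0$. We call an excited profile {\em non-resonant} if:
\begin{enumerate}
\item[(N1)] $\alpha$ is irrational;
\item[(N2)] $U_{10}\ne0$ for the profile or for its mirror image;
\item[(N3)] $H$ has an eigenvalue $E<-\alpha^2$, or it has an eigenvalue $E\in(-\alpha^2,0)$ such that $-E$ is not an eigenvalue and $\sqrt{\alpha^2-E}-\sqrt{\alpha^2+E}\notin2\Z+\alpha\Z$.
\end{enumerate}

\begin{remark}
For given $k$ and irrational $\alpha$, at most one profile violates (N2), up to translations and the sign of $A$. None does if $\alpha>1$, because $U=\frac14e^{-2|\cdot|}*(\frac12U^2+A^2)$ is bounded below by a positive multiple of $e^{-2|y|}$.
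\end{remark}

For $k=\frac16$ and $0<\alpha<1$, the two-soliton potential gives an exact excited profile, of the kind known for the KdV equation with a self-consistent source \cite{Me}:
\begin{equation}\label{exact}
\begin{gathered}
U=12(\log\tau)'',\qquad A=4\sqrt3\,\alpha(1-\alpha^2)\frac{\sinh y}{\tau},\\
\tau=\cosh y\cosh\alpha y-\alpha\sinh y\sinh\alpha y.
\end{gathered}
\end{equation}

\subsection{Instability and its exceptions}

Replace $(U,A)$ in \eqref{wave} by $(U+w,A+z)$, linearize, and look for $(w,z,\bar z)$ in the form $(w,p,q)(y)e^{\ve^3\lambda t}$. This gives
\begin{equation}\label{spec}
\lambda w=\bigl(Lw-A(p+q)\bigr)',\qquad (H-b)p=kAw,\qquad (H+b)q=kAw,
\end{equation}
with $b=i\ve\lambda$. The continuous spectrum is $i\R$. The wave is {\em spectrally unstable} if there is an eigenvalue with $\Re\lambda>0$, and {\em spectrally stable} otherwise. It is {\em orbitally unstable} if data arbitrarily close to it in $H^1\times H^1$ give solutions that leave a fixed neighborhood of its translates and phase rotations.

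\begin{theorem}\label{t1}
Let $1\le n<P$ and assume that
\begin{equation}\label{exck}
P\ne\frac{m^2-2n^2}{2(m-2n)}\quad\text{for all integers $m$ with } 2n<m<(2+\sqrt2)n.
\end{equation}
For every $c>0$, the wave on the branch \eqref{branch} is spectrally and orbitally unstable for all sufficiently small $a\ne0$. There is an eigenvalue with $\Re\lambda=\lambda_2a^2+o(a^2)$, where $\lambda_2>0$ is given by \eqref{rate}.
\end{theorem}

For $n=1$, condition \eqref{exck} excludes only $k=\frac{21}{16}$. The next theorem is the main result. The profile in it need not be symmetric, nondegenerate, or close to any explicit solution.

\begin{theorem}\label{t2}
{\rm (a)} Let $k>0$ and let $(U,A)$ be a non-resonant excited profile. There are $c_0>0$ and a set $\mathcal E\subset(0,c_0)$, which is finite or a sequence tending to zero, such that the wave \eqref{wave} is spectrally and orbitally unstable for every $c\in(0,c_0)\setminus\mathcal E$.

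{\rm (b)} If $k$ is transcendental, then all but countably many profiles on every global branch with $n\ge1$ are excited and non-resonant.
\end{theorem}

\begin{theorem}\label{t3}
Let $k=\frac16$ and let $\alpha$ be sufficiently close to $\frac34$. There is $c_0>0$ such that the speeds $c\in(0,c_0)$ at which the excited wave with the profile \eqref{exact} is spectrally stable form an infinite sequence tending to zero. At these speeds it has a pair of embedded eigenvalues of negative Krein signature. At all other speeds in $(0,c_0)$ it is spectrally and orbitally unstable.
\end{theorem}

\begin{remark}
For transcendental $\alpha$ the profile in Theorem \ref{t3} is non-resonant, so the set $\mathcal E$ in Theorem \ref{t2} can be infinite. We do not treat speeds $c\ge c_0$ far from the bifurcations. We also do not claim orbital stability in Theorem \ref{t3}, since higher harmonics may cause a slow instability as in \cite{KPS}.
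\end{remark}

\subsection{The road map}

Lemma \ref{l1} shows that a negative eigenvalue of $H$ produces either an unstable eigenvalue or an eigenfunction without radiation. Lemma \ref{l2} passes to orbital instability. Near the bifurcations, radiation is present by Lemma \ref{l3}. For small speeds, Proposition \ref{p1} shows that radiation is present outside a discrete set unless the eigenfunction is holomorphic at $\lambda=\infty$, and Proposition \ref{p2} excludes this case. For the profile \eqref{exact}, Proposition \ref{p3} shows that the radiation amplitude oscillates, and Proposition \ref{p4} gives spectral stability at its zeros.

\section{Reduction of the stability problem}\label{s3}

\subsection{The scalar equation}

We regard $\lambda$ and $b$ in \eqref{spec} as independent. Let $C_\gamma$ be the space of continuous functions with the norm $\sup e^{-\gamma|y|}|v(y)|$. We fix a small $\gamma>0$, so that in particular $U,A\in C_{-4\gamma}$.

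The first equation in \eqref{spec} is
\[
\chi(\partial_y)w=-F',\qquad \chi(r)=r^3-4r+\lambda,\qquad F=Uw+A(p+q).
\]
We only need non-real or large $\lambda$, for which the roots $r_j$ of $\chi$ are simple. If $\Re\lambda>0$, then $\Re r_1<0<\Re r_2,\Re r_3$, and the decaying solution is
\begin{equation}\label{R}
R(\lambda)F=-\frac{r_1}{\chi'(r_1)}\int_{-\infty}^ye^{r_1(y-x)}F\,dx+\sum_{j=2,3}\frac{r_j}{\chi'(r_j)}\int_y^\infty e^{r_j(y-x)}F\,dx.
\end{equation}
The operator $R(\lambda):C_{-2\gamma}\to C_\gamma$ is compact and continues holomorphically across the imaginary axis. If $\lambda=i(\kappa^3+4\kappa)$ with $\kappa>0$, then $r_2=i\kappa$. In this case $w=RF$ decays at $+\infty$ and $w-Ge^{i\kappa y}$ decays at $-\infty$, where
\begin{equation}\label{G}
G=-\frac{i\kappa}{3\kappa^2+4}\int e^{-i\kappa y}F\,dy
\end{equation}
is the radiation amplitude. If $\lambda w=(Lw-F_0)'$ with decaying $F_0$, then integration by parts against a bounded function $h$ gives
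\begin{equation}\label{green}
\bigl[hw''-h'w'+h''w-4hw\bigr]_{-\infty}^{+\infty}+\int(Lh'+\lambda h)w\,dy=\int h'F_0\,dy.
\end{equation}

Let $E<0$ be an eigenvalue of $H$ with a real normalized eigenfunction $\phi$, and let $\Pi$ be the projection onto $\phi^\perp$. For small $\delta>0$ put
\[
D=\{|b-E|\le\delta\},\qquad D_+=D\cap\{\Im b\ge0\},\qquad \nu_\pm=\sqrt{\alpha^2\mp b},
\]
where $\Re\nu_\pm>0$ for $\Im b>0$. Let $j_\pm\sim e^{\mp\nu y}$, $y\to\pm\infty$, be the Jost solutions of $j''=(\nu^2-kU)j$, and let $d(\nu)=j_+j_-'-j_+'j_-$. The kernel of $(H+b)^{-1}$ is
\[
j_+(\max\{x,y\})\,j_-(\min\{x,y\})/d(\nu),\qquad\nu=\nu_-.
\]
We assume that $d(\nu_-)\ne0$ at $b=E$. Then $(H+b)^{-1}:C_{-2\gamma}\to C_\gamma$ is continuous on $D_+$. If $E\ne-\alpha^2$, the assumption means that $-E$ is not an eigenvalue, and the operator continues holomorphically to $D$. We set
\begin{equation}\label{pq}
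p=\phi+k(H-b)^{-1}\Pi(Aw),\qquad q=k(H+b)^{-1}(Aw),
\end{equation}
and $B(b)w=A(p-\phi+q)$. If $E<-\alpha^2$, then $q-S_\pm j_\pm$ decays at $\pm\infty$, where $S_\pm=kd^{-1}\int j_\mp Aw\,dy$. Consider
\begin{equation}\label{int}
w=R(\lambda)\bigl(Uw+B(b)w+A\phi\bigr),\qquad f(\lambda,b)=b-E+k\int A\phi w\,dy.
\end{equation}
Since $(H-b)p=kAw-f\phi$, the zeros of $f$ give nonzero solutions of \eqref{spec}.

\begin{lemma}\label{l1}
Assume that for $b\in D_+$ and $\lambda=-ib/\ve$ the operator $I-R(U+B)$ is invertible on $C_\gamma$ and $|f-b+E|\le\delta/2$. Then $f(-ib/\ve,b)$ has a zero $b\in D_+$. If $\Im b>0$, the wave is spectrally unstable. If $b$ is real, then $G=0$, and also $S_\pm=0$ when $b<-\alpha^2$.
\end{lemma}

\begin{proof}
Let $b$ be real, so that $\lambda=i(\kappa^3+4\kappa)$. The function $V=Lw-A(p+q)$ satisfies $V'=\lambda w$, hence
\[
\frac{(|V|^2)'}{2|\lambda|}=\Im(\bar wV)=-\Im(\bar ww')'-\Im\bigl(\bar wA(p+q)\bigr).
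\]
Since $V$ tends to zero at $+\infty$ and behaves as $(\kappa^2+4)Ge^{i\kappa y}$ at $-\infty$, integration gives
\[
\Im\int\bar wA(p+q)\,dy=\frac{3\kappa^2+4}{2\kappa}|G|^2.
\]
On the left, $\phi$ contributes $-k^{-1}\Im f$, and $p-\phi$ contributes zero by self-adjointness. The contribution of $q$ is $-k^{-1}\Im[\bar q'q]_{-\infty}^{+\infty}$. Therefore
\begin{equation}\label{flux}
-\Im f=\frac{k(3\kappa^2+4)}{2\kappa}|G|^2+\Im\nu_-\,\bigl(|S_+|^2+|S_-|^2\bigr)\ge0.
\end{equation}
For small $t>0$, no convex combination of $f-it$ and $b-E-it$ vanishes on $\partial D_+$. This follows from \eqref{flux} on the diameter and from the assumed bound on the arc. By the argument principle, $f-it$ has a zero in $D_+$. Letting $t\to0$ gives a zero of $f$. If $\Im b>0$, then $\Re\lambda>0$ and $(w,p,q)$ decays exponentially. If $b$ is real, we apply \eqref{flux}.
\end{proof}

\subsection{Orbital instability}

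The following argument is due to Henry, Perez, and Wreszinski \cite{HPW}.

\begin{lemma}\label{l2}
A spectrally unstable wave is orbitally unstable.
\end{lemma}

\begin{proof}
The system \eqref{pde} is locally well-posed in $H^1\times H^1$ by a contraction argument based on bilinear estimates \cite{CL}. Its flow map for a short time is therefore smooth. Let $\mathcal T$ be this map, followed by the translation and phase rotation that return the wave to its initial position. It commutes with the symmetries and fixes each point of the orbit $\mathcal O$ of the wave. Hence
\begin{equation}\label{lip}
\|\mathcal T\Phi-\Phi\|\le C\operatorname{dist}(\Phi,\mathcal O)\quad\text{near }\mathcal O.
\end{equation}
The derivative $M$ of $\mathcal T$ at the wave has spectral radius $\varrho>1$, and a spectral point of modulus $\varrho$ is an approximate eigenvalue. For each $N$, the real or imaginary part $v$ of a suitable approximate eigenvector satisfies
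\[
\|M^jv\|\le2\varrho^j\quad(j\le N+1),\qquad\|M^{N+1}v-M^Nv\|\ge\tfrac13(\varrho-1)\varrho^N.
\]
Fix a small $t>0$. Perturb the wave by $v_0=t\varrho^{-N}v$, and let $v_j$ be the perturbation after $j$ iterations of $\mathcal T$. We have $v_{j+1}=Mv_j+O(\|v_j\|^2)$ and $\|M^j\|\le C\varrho^{3j/2}$. By induction,
\[
\|v_j-M^jv_0\|\le Ct^2\varrho^{2(j-N)},\qquad j\le N+1,
\]
with $C$ independent of $N$. Thus $\|v_{N+1}-v_N\|\ge(\varrho-1)t/4$. By \eqref{lip}, the $N$-th iterate is at least a fixed distance from $\mathcal O$, while $v_0\to0$ as $N\to\infty$.
\end{proof}

\section{Instability of the bifurcating branches}\label{s4}

\subsection{The Fermi golden rule}

We use two identities, both checked by differentiation. The first is the squared eigenfunction identity for the KdV soliton, see \cite{PW}. If $T'=1-T^2$ and $U=12(1-T^2)$, then
\begin{equation}\label{h}
h_r=e^{ry}(T-r/2)^2\quad\text{satisfies}\quad Lh_r'=(4r-r^3)h_r.
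\end{equation}
For the second, let $v_j''=(\mu_j^2-kU)v_j$, $j=1,2$. Put $\rho=v_1v_2$, $W=v_1v_2'-v_1'v_2$, and $\Delta=\mu_1^2-\mu_2^2$. Then
\begin{equation}\label{prod}
W'=-\Delta\rho,\qquad\rho'''=2(\mu_1^2+\mu_2^2)\rho'-2k(2U\rho'+U'\rho)+\Delta W.
\end{equation}

\begin{lemma}\label{l3}
Let $1\le n<P$, $\rho=g_0g_n$, $\Delta=P^2-(P-n)^2$, and $T=\tanh y$. Write $\hat v=\int ve^{i\kappa y}dy$. For every $\kappa>0$,
\[
\int h_{i\kappa}'\rho\,dy=\frac{P(P-1)\kappa^4+2(P-1)(2P+\Delta)\kappa^2+2\Delta^2}{4i\kappa P(P+1)}\,\hat\rho\ne0.
\]
\end{lemma}

\begin{proof}
Put $S=\sech^2y$ and $Z=2S\rho'+S'\rho$. We have
\[
e^{-i\kappa y}h_{i\kappa}'=i\kappa(1-\kappa^2/4)+\kappa^2T-2i\kappa S-S',
\]
so the integral equals $i\kappa(1-\kappa^2/4)\hat\rho+\kappa^2\widehat{T\rho}+\hat Z$. Since $g_0'=-PTg_0$, the Wronskian is $W=\rho'+2PT\rho$. The Fourier transform of \eqref{prod} gives
\[
\widehat{T\rho}=\frac{\Delta-\kappa^2}{2i\kappa P}\,\hat\rho,\qquad\hat Z=\frac{\kappa^4+2(2P^2-\Delta)\kappa^2+\Delta^2}{2i\kappa P(P+1)}\,\hat\rho.
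\]
This proves the formula. Its numerator is positive because $P>1$.

It remains to show that $\hat\rho\ne0$. We can write $\rho=\mathcal Q(\partial_y)(\sech y)^{2P-n}$, where $\mathcal Q$ is a polynomial of degree $n$ and parity $n$. The functions $g_l/g_0$, $l<n$, span the polynomials in $\sinh y$ of degree less than $n$, so $\rho$ is orthogonal to these polynomials. Let $m$ be one of the $n-1$ integers with $|m|\le n-2$ and $m\equiv n\pmod2$. The part of $e^{my}$ of parity $n$ is such a polynomial. Hence $\int\rho e^{my}dy=0$, that is, $\mathcal Q(-m)=0$. The remaining root of $\mathcal Q$ is zero by parity, so $\mathcal Q(-i\kappa)\ne0$. Finally, the Fourier transform of $\sech^\beta y$ is $2^{\beta-1}|\Gamma(\frac{\beta+i\kappa}2)|^2/\Gamma(\beta)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

The functions $U$ and $A/a$ in \eqref{branch} decay exponentially, uniformly in small $a$. Hence they converge to $U_0$ and $g_n$ in $C_{-4\gamma}$. Let $E$ be the lowest eigenvalue of $H$. Then $E\to-\Delta$ and $\phi\to g_0$ as $a\to0$. For $U=U_0$,
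\begin{equation}\label{d}
d(\nu)=\frac{2\Gamma(1+\nu)^2}{\Gamma(1+\nu+P)\Gamma(\nu-P)}.
\end{equation}
At $a=0$ and $b=E$ we have $\nu_-^2=2(P-n)^2-P^2$. Thus $d(\nu_-)=0$ only if this number equals $(P-m)^2$ for an integer $0\le m\le P$, which is exactly what \eqref{exck} excludes. So $B(b)=O(a^2)$ on a half-disc $D_+$ of fixed radius.

Let $\Re\lambda\ge0$ and $\Im\lambda>0$. If $w=R(\lambda)U_0w$, then $w$ is bounded, decays at $+\infty$, and solves $\lambda w=(Lw)'$ with $U=U_0$. By \eqref{h}, the functions $h_{r_j}'$ form a fundamental system of this equation, and $r_j\notin\{0,\pm2\}$. Only $h_{r_1}'$ decays at $+\infty$, and it is unbounded at $-\infty$. Hence $w=0$, and $I-R(\lambda)U_0$ is invertible by compactness.

It follows that $w=a(w_0+o(1))$ uniformly on $D_+$, where $w_0=R(U_0w_0+\rho)$, and that $f=b-E+O(a^2)$. Lemma \ref{l1} gives a zero $b=E+O(a^2)$. It satisfies
\[
\Im b=-ka^2\Im\int\rho w_0\,dy+o(a^2),
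\]
where $w_0$ is now taken at $\lambda=i(\kappa^3+4\kappa)=i\Delta/\ve$. Let $G_0$ be the radiation amplitude of $w_0$. Since $S_\pm=O(a^2)$, identity \eqref{flux} gives
\[
-\Im\int\rho w_0\,dy=\frac{3\kappa^2+4}{2\kappa}|G_0|^2.
\]
Identity \eqref{green} with $h=h_{-i\kappa}$ gives $(3\kappa^2+4)(1-i\kappa/2)^2G_0=\int h_{-i\kappa}'\rho\,dy$. As $\Re\lambda=\Im b/\ve$, we obtain
\begin{equation}\label{rate}
\lambda_2=\frac{8k}{\ve\kappa(3\kappa^2+4)(\kappa^2+4)^2}\left|\int h_{i\kappa}'\rho\,dy\right|^2.
\end{equation}
This is positive by Lemma \ref{l3}, and Lemma \ref{l2} completes the proof. \qed

\section{Instability far from the bifurcations}\label{s5}

\subsection{An alternative for small speeds}

For large $\Lambda$, let $\mathbb D=\{|\lambda|>\Lambda\}\cup\{\infty\}$.

\begin{proposition}\label{p1}
Let $E<0$ be an eigenvalue of $H$ such that $E\ne-\alpha^2$ and $-E$ is not an eigenvalue. Then the conclusion of Theorem \ref{t2}(a) holds, or \eqref{spec} has a solution $(b,w,p,q)(\lambda)$ that is holomorphic on $\mathbb D$, with values in $\mathbb C\times C_\gamma^3$, and equals $(E,0,\phi,0)$ at $\lambda=\infty$.
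\end{proposition}

\begin{proof}
Put $\Omega_\pm=\{|\lambda|>\Lambda,\ \pm\Re\lambda>-1\}$. By \eqref{R}, the operator $R(\lambda)$ is holomorphic on $\Omega_+$ with norm $O(|\lambda|^{-1/3})$. Hence \eqref{int} has a unique solution for $\lambda\in\Omega_+$ and $b\in D$, and $f=b-E+O(|\lambda|^{-1/3})$. By Rouch\'e's theorem, $f(\lambda,\cdot)$ has exactly one zero in $D$. This gives a holomorphic solution
\[
\Phi_+(\lambda)=(b,w,p,q)=(E,0,\phi,0)+O(|\lambda|^{-1/3}),\qquad\lambda\in\Omega_+,
\]
of \eqref{spec}. Let $\mathcal P$ denote reflection in $y$. The operator $\widetilde R(\lambda)=\mathcal PR(-\lambda)\mathcal P$ also solves $\chi(\partial_y)w=-F'$. Using it in place of $R$, we get a solution $\Phi_-$ on $\Omega_-$ with the same bound.

Let $\mathcal Z$ be the set of $\lambda\in i(\Lambda,\infty)$ at which $\Phi_+$ has $G=0$, and also $S_\pm=0$ if $E<-\alpha^2$. These amplitudes are analytic in $\lambda$, so $\mathcal Z$ is discrete or is the whole half-axis.

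Suppose that $\mathcal Z$ is discrete. Lemma \ref{l1} applies for all small $\ve$. It gives spectral instability unless $\ve=b(\lambda)/(i\lambda)$ for some large $\lambda\in\mathcal Z$. These values of $\ve$ can accumulate only at zero. Together with Lemma \ref{l2}, this is the first alternative.

Suppose that $\mathcal Z$ is the whole half-axis. There the components $w,p,q$ of $\Phi_+$ belong to $C_{-2\gamma}$. Now let $\lambda$ be imaginary with $|\lambda|>\Lambda$, and take any solution of \eqref{spec} in $C_{-2\gamma}^3$ with $b\in D$ and $\int p\phi\,dy=1$. By its decay, it satisfies \eqref{pq} and \eqref{int} with $f=0$, both for $R$ and for $\widetilde R$. By uniqueness it equals both $\Phi_+(\lambda)$ and $\Phi_-(\lambda)$. We apply this to $\Phi_+(\lambda)$ on the upper half-axis and to $\overline{\Phi_+(\bar\lambda)}$ on the lower one. It follows that $\Phi_+=\Phi_-$ on both components of $\Omega_+\cap\Omega_-$. The two functions define one bounded holomorphic function for $|\lambda|>\Lambda$, whose singularity at infinity is removable.
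\end{proof}

\subsection{Resonances in the tail of the profile}

The next proposition completes the proof of Theorem \ref{t2}(a).

\begin{proposition}\label{p2}
If (N1)--(N3) hold and $E$ is as in (N3), then the second alternative in Proposition \ref{p1} is impossible.
\end{proposition}

\begin{proof}
Assume that the holomorphic solution exists. The change $(y,\lambda)\mapsto(-y,-\lambda)$ preserves this property, so we may assume $U_{10}\ne0$. We write $\nu_\pm(\lambda)$ for the values of $\nu_\pm$ at $b(\lambda)$, and $\Sigma=\{2l+m\alpha:l,m\ge0\}$.

\underline{Step 1: the tail contains no KdV modes.} Consider the transforms
\[
\tilde w(s,\lambda)=\int_0^\infty e^{sy}w(y,\lambda)\,dy,
\]
and likewise $\tilde p$, $\tilde q$. They are holomorphic for $\Re s<-\gamma$ and $\lambda\in\mathbb D$. Up to polynomials in $s$,
\begin{equation}\label{lap}
\begin{gathered}
\chi(-s)\tilde w=s\,\bigl(Uw+A(p+q)\bigr)^\sim,\\
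(\nu_+^2-s^2)\tilde p=k(Up+Aw)^\sim,\qquad(\nu_-^2-s^2)\tilde q=k(Uq+Aw)^\sim.
\end{gathered}
\end{equation}
The coefficients of the polynomials are given by the solution and its derivatives at $y=0$. They are holomorphic on $\mathbb D$, because the Laurent series in $\lambda$ can be differentiated in $y$ by \eqref{spec}.

By \eqref{tail}, for any $s_0$ the transform $(Uw)^\sim$ is a finite linear combination of the functions $\tilde w(s-\sigma,\lambda)$, $\sigma\in\Sigma\setminus\{0\}$, plus a function holomorphic for $\Re s<s_0$. The same holds for the other products. Hence \eqref{lap} continues the three transforms, strip by strip, to meromorphic functions on $\mathbb C\times\mathbb D$.

It also shows that an irreducible component of their polar set is either a translate of another component by some $\sigma\in\Sigma\setminus\{0\}$, or one of the characteristic curves
\[
\lambda=s^3-4s,\qquad s=\pm\nu_+(\lambda),\qquad s=\pm\nu_-(\lambda).
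\]
No component meets the region $\Re s<-\gamma$. Therefore every component is a translate, by an element of $\Sigma$, of a characteristic curve that avoids this region. The curve $\lambda=s^3-4s$ is parametrized by the connected set $\{s:|s^3-4s|>\Lambda\}$. It is thus irreducible, and it does meet the region. We conclude that all poles lie on the curves
\[
s=\nu_+(\lambda)+\sigma,\qquad s=\nu_-(\lambda)+\sigma,\qquad\sigma\in\Sigma,
\]
and, if $E<-\alpha^2$, on the curves $s=-\nu_-(\lambda)+\sigma$.

By (N3), at $\lambda=\infty$ no curve of the first family meets a curve of another family. Induction on $\sigma$ in \eqref{lap} shows that the poles along the first family are simple. Write their principal parts as $(w_\sigma,p_\sigma,q_\sigma)/(\nu_++\sigma-s)$. The coefficients are meromorphic in $\lambda$, and they are holomorphic wherever the curve $s=\nu_++\sigma$ meets no other polar curve. Taking residues in \eqref{lap} shows that
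\begin{equation}\label{formal}
\sum_{\sigma\in\Sigma}(w_\sigma,p_\sigma,q_\sigma)e^{-(\nu_++\sigma)y}
\end{equation}
is a formal solution of \eqref{spec}, with $w_0=q_0=0$. The number $p_0(\infty)$ is the leading tail coefficient of $\phi$. Hence $p_0(\lambda)\ne0$ for large $\lambda$.

\underline{Step 2: choice of resonant values of $\lambda$.} By Rouch\'e's theorem, for every large integer $N$ there are $s_N$ and $\lambda_N$ with
\[
s_N=\nu_+(\lambda_N)+\alpha+2N,\qquad\lambda_N=s_N^3-4s_N,
\]
and $s_N=\nu_+(\infty)+\alpha+2N+O(N^{-3})$. We claim that for infinitely many $N$ all coefficients $w_{\alpha+2l}$, $l\le N$, are holomorphic at $\lambda_N$.

If $E<-\alpha^2$, this holds for all large $N$, since $\nu_+(\infty)$ is real and $\nu_-(\infty)$ is not. Let $E>-\alpha^2$, put $\mu=\nu_+-\nu_-$, and suppose that the claim fails. Then for all large $N$,
\[
\mu(\lambda_N)=2l_N+m_N\alpha,\qquad l_N,m_N\in\Z,\quad|l_N|+|m_N|\le CN.
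\]
By (N3), $\mu$ is not constant, so $\mu-\mu(\infty)$ is a power of a local coordinate at infinity. Since $\lambda_{N+1}\ne\lambda_N$ and $\lambda_{N+1}/\lambda_N\to1$, we have $\mu(\lambda_{N+1})\ne\mu(\lambda_N)$ for large $N$. The integer vectors $\mathbf n_N=(l_{N+1}-l_N,m_{N+1}-m_N)$ are therefore nonzero, and
\[
|\mathbf n_N|\le CN,\qquad|\mathbf n_N\cdot(2,\alpha)|\le CN^{-3}.
\]
The integer $\det(\mathbf n_N,\mathbf n_{N+1})$ is then $O(N^{-2})$, so it vanishes for large $N$. All these vectors are thus nonzero multiples of one primitive vector, which must be orthogonal to $(2,\alpha)$. This contradicts (N1) and proves the claim.

\underline{Step 3: reduction to the KdV soliton.} Since $\alpha$ is irrational, the terms in \eqref{tail} and \eqref{formal} can be sorted by the power $m$ of $e^{-\alpha y}$. We denote these parts by a superscript $(m)$. Put
\[
X=-\frac{U_{10}}{48}e^{-2y},\qquad T=\frac{1+X}{1-X},\qquad\text{so that}\quad T'=1-T^2.
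\]
The series $U^{(0)}$ solves the first equation of \eqref{ode} with $A=0$, hence $U^{(0)}=12(1-T^2)$. The Jost solution for the potential $kU^{(0)}$ is $e^{-\nu y}J_\nu(X)$, where
\[
J_\nu(X)=(1-X)^{-P}\,{}_2F_1(-P,\nu-P;1+\nu;X).
\]
The recursions for the coefficients give
\[
w^{(0)}=q^{(0)}=0,\qquad A^{(1)}=A_{01}e^{-\alpha y}J_\alpha,\qquad p^{(0)}=p_0e^{-\nu_+y}J_{\nu_+},
\]
and
\[
\lambda w^{(1)}=\bigl((-\partial_y^2+4-U^{(0)})w^{(1)}-A^{(1)}p^{(0)}\bigr)'.
\]
Take $\lambda=\lambda_N$ and $s=s_N$, with $N$ as in Step 2. We multiply the last equation by the function $h_s$ from \eqref{h} and take the constant term of the resulting Laurent series in $X$. Only the coefficients $w_{\alpha+2l}$ with $l\le N$ enter, and they are finite. A derivative in $y$ has no constant term, so we can integrate by parts. Since $4s-s^3=-\lambda$, the terms with $w^{(1)}$ cancel by \eqref{h}. As $A_{01}$, $p_0$, and $U_{10}$ are nonzero, we obtain
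\begin{equation}\label{IN}
I_N:=[X^N]\Bigl\{J_\alpha J_\nu\bigl(-2T^3+2sT^2-(s^2-2)T+\tfrac14s^3-s\bigr)\Bigr\}=0
\end{equation}
for infinitely many $N$. Here $\nu=\nu_+(\lambda_N)$, the symbol $[X^N]$ denotes the Taylor coefficient, and the cubic polynomial in $T$ is $e^{-sy}h_s'$.

\underline{Step 4: $I_N\ne0$ for large $N$.} The function $J_\nu$ is holomorphic in $\mathbb C\setminus[1,\infty)$. By Gauss's formula,
\[
\lim_{X\to1}(1-X)^PJ_\nu(X)=K_\nu:=\frac{\Gamma(1+\nu)\Gamma(1+2P)}{\Gamma(1+\nu+P)\Gamma(1+P)}\ne0,
\]
locally uniformly for $\Re\nu>0$. The transfer theorem \cite{FO} states that a function holomorphic in this slit plane and asymptotic to $(1-X)^{-\beta}$, $\beta>0$, has Taylor coefficients asymptotic to $N^{\beta-1}/\Gamma(\beta)$. Hence, locally uniformly in $\nu$,
\[
[X^N]\,J_\alpha J_\nu T^l\sim K_\alpha K_\nu\frac{2^lN^{2P+l-1}}{\Gamma(2P+l)}.
\]
Since $s\sim2N$, the quotient $I_N/(8K_\alpha K_\nu N^{2P+2})$ tends to
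\[
-\frac2{\Gamma(2P+3)}+\frac2{\Gamma(2P+2)}-\frac1{\Gamma(2P+1)}+\frac1{4\Gamma(2P)}=\frac{P(2P+1)(P-1)}{\Gamma(2P+3)}.
\]
This contradicts \eqref{IN} if $P\ne1$. If $P=1$, then $J_\nu=(T+\nu)/(1+\nu)$, and the coefficients $[X^N]T^l$ for $l=1,\dots,5$ are
\[
2,\quad4N,\quad4N^2+2,\quad\tfrac13(8N^3+16N),\quad\tfrac13(4N^4+20N^2+6).
\]
Substituting these values and $s=\alpha+\nu+2N$ gives
\[
I_N=\frac{(\nu^2-\alpha^2)^2}{2(1+\alpha)(1+\nu)}.
\]
Since $\nu^2-\alpha^2\to-E\ne0$, this again contradicts \eqref{IN}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}(b)}

The zero solution of \eqref{ode} is isolated, so $U>0$ along the branch. Let $E$ be the lowest eigenvalue of $H$. It is simple, hence analytic in the local parameters. Take $\nu_\pm$ at $b=E$. At the bifurcation point,
\[
\alpha=P-n,\qquad\nu_+=P,\qquad\nu_-^2=P^2-4nP+2n^2.
\]
Since $P$ is transcendental, we have there
\begin{equation}\label{transc}
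\alpha\notin\mathbb Q,\qquad\nu_-\notin\mathbb Q+\mathbb QP.
\end{equation}
Consequently, none of the countably many analytic functions
\[
\|A\|^2,\quad E,\quad\nu_-^2,\quad\alpha-r\ \ (r\in\mathbb Q),\quad\nu_-^2-(\nu_++2l+m\alpha)^2\ \ (l,m\in\Z)
\]
vanishes identically. Each has countably many zeros. Away from these zeros $A\ne0$ and $E<0$, so the profile is excited.

It remains to treat $U_{10}$ and $d(\nu_-)d(-\nu_-)$, the latter being a function of $\nu_-^2$ and $U$. Extend a local parameter $\theta$ to a complex disc. The expansions \eqref{tail} at both ends depend holomorphically on $\theta$ as long as neither $\alpha/2$ nor $2/\alpha$ is an integer. The Jost solutions are series of the same type multiplied by $e^{\mp\nu y}$. They are holomorphic in $(\nu,\theta)$ as long as, in addition, $-2\nu\notin\Sigma\setminus\{0\}$. By \eqref{transc}, these restrictions with $\nu=\pm\nu_-$ remove only a discrete set from each disc, so the identity theorem still applies along the branch. At the bifurcation point $U_{10}=48$, and $d(\pm\nu_-)\ne0$ by \eqref{d} and \eqref{transc}. Hence these two functions also have countably many zeros. \qed

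\section{Spectrally stable excited waves}\label{s6}

\subsection{Identities for the exact solution}

Let $k=\frac16$ and $\Delta=1-\alpha^2$. The potential $kU$ in \eqref{exact} is reflectionless. The only eigenvalues of $H$ are $E=-\Delta$ and $0$, with eigenfunctions $\phi_1=\cosh(\alpha y)/\tau$ and $\phi_2=\sinh(y)/\tau$. Using $\tau'=\Delta\sinh y\cosh\alpha y$, one checks that
\begin{equation}\label{ids}
\begin{gathered}
U=12\Delta(\phi_1^2+\alpha^2\phi_2^2),\qquad W:=\phi_1\phi_2'-\phi_1'\phi_2=\frac1\tau,\\
Y:=\int_0^y\phi_2^2\,dx=\frac{\cosh y\sinh\alpha y-\alpha\sinh y\cosh\alpha y}{\alpha\Delta\tau},\qquad\phi_2'=W\phi_1-\alpha^2\Delta\phi_2Y.
\end{gathered}
\end{equation}
Identity \eqref{prod} for $\phi_1^2$ and $\phi_2^2$ gives $U''+\frac12U^2=48\Delta(\phi_1^2+\alpha^4\phi_2^2)=4U-A^2$. Thus \eqref{exact} solves \eqref{ode}. The formula for $Y$ gives $\|A\|^2=96\alpha\Delta$.

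For $\alpha=\frac34$ we have
\[
\tau=\cosh^3\tfrac y4\,\bigl(2\cosh^2\tfrac y2-3\cosh\tfrac y2+2\bigr).
\]
Its zeros in the strip $|\Im y|\le4$ are four simple zeros $\pm\xi\pm i\eta$, where $\sinh\frac\xi2=\sin\frac\eta2=7^{1/4}/2$. In particular $\xi>0$ and $0<\eta<2$. This configuration of zeros persists for $\alpha$ near $\frac34$, which we now assume. Then $0<-E<\alpha^2$, so $-E$ lies in the resolvent set of $H$.

Put $\rho=\phi_1\phi_2$, so that $A\phi=m_0\rho$ with $m_0>0$. We have
\[
(H-E)(\phi_1Y)=-2\phi_2\rho',\qquad(H+E)(\phi_2W)=2\Delta\phi_2\rho',
\]
and $\phi_1Y\perp\phi$ by parity. Hence $B(E)\rho'=4\alpha^2\Delta(\phi_2^2W-\Delta\rho Y)$. By \eqref{prod} and \eqref{ids},
\[
L\rho'=2\Delta\rho'+4\Delta W(\alpha^2\phi_2^2-\phi_1^2)-\Delta W.
\]
Subtracting and using the last identity in \eqref{ids}, we get
\begin{equation}\label{cancel}
\bigl(L-B(E)\bigr)\rho'=-3\Delta W.
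\end{equation}
The right side has only simple poles, which is what makes the next computation possible.

\subsection{Embedded eigenvalues}

Let $\lambda=i(\kappa^3+4\kappa)$ with $\kappa$ large. In \eqref{int} we replace $R$ by $R_0=\frac12(R+\widetilde R)$, that is, $R_0F=RF-\frac12Ge^{i\kappa y}$. As in Proposition \ref{p1}, there is a unique zero $b=b(\kappa)\in D$ of $f$. Let $G(\kappa)$ be the corresponding amplitude \eqref{G}. Both functions are analytic in $\kappa$.

For real $b$, the map $w(y)\mapsto-\overline{w(-y)}$ commutes with $R_0$, $U$, and $B(b)$, and it fixes $A\phi$. It therefore fixes $w$ and $F$, which makes $f$ and $G$ real. Hence $b(\kappa)$ and $G(\kappa)$ are real. If $G(\kappa)=0$, then $(w,p,q)$ decays exponentially, and $\lambda$ is an embedded eigenvalue for
\begin{equation}\label{epsk}
\ve=-\frac{b(\kappa)}{\kappa^3+4\kappa}.
\end{equation}

\begin{proposition}\label{p3}
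Let $y_\pm=\pm\xi-i\eta$ and $\vartheta=\arg\tau'(y_+)$. As $\kappa\to\infty$,
\[
G(\kappa)=\frac{4\pi\Delta m_0}{3|\tau'(y_+)|}\,\frac{e^{-\eta\kappa}}{\kappa^4}\Bigl(\sin(\xi\kappa+\vartheta)+O\bigl(\kappa^{-1}\log^2\kappa\bigr)\Bigr).
\]
Along the zeros of $G$, we have $(w,p,q)\to(0,\phi,0)$ in $H^1$.
\end{proposition}

\begin{proof}
Put $w_0=-m_0\rho'/\lambda$ and $v=w-w_0$. Since $w_0=R_0(-w_0''+4w_0+m_0\rho)$, identity \eqref{cancel} gives
\begin{equation}\label{v}
v=R_0\Bigl(Uv+F_1-\frac{3\Delta m_0}\lambda W\Bigr),\qquad F_1=B(b)v+\bigl(B(b)-B(E)\bigr)w_0.
\end{equation}
Moreover $b-E=-km_0\int\rho v\,dy$, because $\int\rho\rho'\,dy=0$.

\underline{Step 1: estimates in a strip.} We work with bounded holomorphic functions on the strip $-\eta+K/\kappa\le\Im y\le0$, with the supremum norm $\|\cdot\|$. The operator $R_0$ is a convolution with a kernel bounded by $C/\kappa$, and it acts on each horizontal line.

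Let $g$ be a function in this space. The two resolvents that define $B(b)g$ give functions bounded on $\R$, with their derivatives, by $C\|g\|$. We continue them to the strip by their differential equations. For $z=y-y_\pm$ near zero we have $kU=-2z^{-2}+O(1)$. The homogeneous equations therefore have solutions $z^{-1}(1+O(z))$ and $z^2(1+O(z))$, while the right sides are $O(\|g\|/|z|)$. Variation of constants shows that each continued function is a multiple of $z^{-1}$ plus a bounded function, both of size $O(\|g\|)$. Thus
\begin{equation}\label{Bg}
B(b)g=c_\pm z^{-2}+O(\|g\|/|z|),\qquad|c_\pm|\le C\|g\|,
\end{equation}
near $y_\pm$, and $B(b)g=O(e^{-\gamma|y|}\|g\|)$ elsewhere. The constants do not depend on $K$, $\kappa$, or $b\in D$. By Cauchy's estimate, the same bounds hold for $(B(b)-B(E))/(b-E)$.

It follows that $\|R_0(U+B)\|\le C/K$. We fix a large $K$, and then $w$ extends to the strip by the Neumann series. We have $\|w_0\|\le C$ and $|b-E|\le C\|v\|$, so $F_1$ satisfies the bounds \eqref{Bg} with $\|v\|$ in place of $\|g\|$. The $L^1$ norm of $W$ on horizontal lines is $O(\log\kappa)$. Hence \eqref{v} gives
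\begin{equation}\label{vb}
\|v\|\le C\kappa^{-4}\log\kappa.
\end{equation}
On $\R$, the argument of $R_0$ in \eqref{v} is thus $O(\kappa^{-3}e^{-\gamma|y|})$. If $G=0$, formula \eqref{R} gives the same bound for $v$ and $v'$. This proves the last assertion.

\underline{Step 2: evaluation of $G$.} We apply \eqref{green} to $v$ on the line $\ell=\{\Im y=-\eta+K/\kappa\}$, with
\[
h=e^{ry}(1-2T/r)^2,\qquad r=-i\kappa,\qquad T=\tau'/\tau.
\]
On $\ell$ we have $|h'|\le C\kappa e^{-\eta\kappa}$. Since $v\sim\mp\frac12Ge^{i\kappa y}$ at $\pm\infty$, the boundary term is $(3\kappa^2+4)(1+O(\kappa^{-1}))G$.

Using $U=12T'$, we compute
\begin{align*}
e^{-ry}(Lh'+\lambda h)={}&12(T''+2TT')\\
&+r^{-1}\bigl(4T'''-12(T^2)''+48T'(T'-T^2)-16T'\bigr)\\
&+r^{-2}\bigl(32TT'-4(T^2)'''-96T(T')^2\bigr).
\end{align*}
All terms decay exponentially. Near $y_\pm$ we have $T=z^{-1}+O(1)$, and the leading singularity cancels in each line. The three lines are $O(|z|^{-2})$, $O(\kappa^{-1}|z|^{-3})$, and $O(\kappa^{-2}|z|^{-4})$. Therefore
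\[
\int_\ell(Lh'+\lambda h)v\,dy=O\bigl(\kappa e^{-\eta\kappa}\|v\|\bigr).
\]

If $\varphi$ is meromorphic and $\varphi=z^{-l}(1+O(z))$ at $y_\pm$, then
\[
\operatorname*{Res}_{y_\pm}(\varphi h)=e^{ry_\pm}r^{l-1}\Bigl(\frac1{(l-1)!}-\frac4{l!}+\frac4{(l+1)!}+O(\kappa^{-1})\Bigr).
\]
The constant is $0$ for $l=3$ and $-\frac13$ for $l=2$. We integrate by parts and move $\ell$ down to $\Im y=-\eta-1$. The case $l=3$ gives $\int_\ell h'(y-y_\pm)^{-2}dy=O(\kappa e^{-\eta\kappa})$. By \eqref{Bg},
\[
\int_\ell h'F_1\,dy=O\bigl(\kappa\log\kappa\,e^{-\eta\kappa}\|v\|\bigr).
\]
The case $l=2$, together with $\tau'(y_-)=-\overline{\tau'(y_+)}$, gives
\[
\int_\ell h'W\,dy=-\frac{4\pi i\kappa e^{-\eta\kappa}}{3|\tau'(y_+)|}\bigl(\sin(\xi\kappa+\vartheta)+O(\kappa^{-1})\bigr).
\]
We insert these estimates and \eqref{vb} into \eqref{green} with $F_0=F_1-3\Delta m_0W/\lambda$, and obtain the stated formula.
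\end{proof}

\subsection{Spectral stability}

In the variables $z_1=(p+q)/2$ and $z_2=(p-q)/(2i)$, the problem \eqref{spec} with $b=i\ve\lambda$ takes the form $\mathcal J\mathcal L\mathbf v=\lambda\mathbf v$, where $\mathbf v=(w,z_1,z_2)$ and
\[
\mathcal J=\partial_y\oplus\frac k{2\ve}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathcal L=\mathcal L_0\oplus\frac2kH,\qquad\mathcal L_0=\begin{pmatrix}L&-2A\\-2A&\frac2kH\end{pmatrix}.
\]
The Krein signature of an eigenvector is the sign of $\langle\mathcal L\mathbf v,\mathbf v\rangle$.

\begin{proposition}\label{p4}
If $\kappa$ is a sufficiently large zero of $G$ and $\ve$ is given by \eqref{epsk}, then the embedded eigenvalues have negative Krein signature and the wave is spectrally stable.
\end{proposition}

\begin{proof}
\underline{Step 1: the Morse index of $\mathcal L$ is at most four.} We use the KdV conservation laws, as in the stability theory of multisolitons \cite{MS}. Let $Q$ be a real Schwartz function and let $-\mu_j^2$ be the eigenvalues of $-\partial_y^2-Q$. The trace formulas \cite{ZF} give
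\[
\int Q^2dy\ge\frac{16}3\sum\mu_j^3,\qquad\int\bigl((Q')^2-2Q^3\bigr)dy\ge-\frac{64}5\sum\mu_j^5,
\]
with equality for reflectionless $Q$. For $Q=u/6$ this implies
\[
\int\bigl(\tfrac12(u')^2+2u^2-\tfrac16u^3\bigr)dy\ge\sum\mathcal F(\mu_j),\qquad\mathcal F(\mu)=1152\Bigl(\frac{\mu^3}3-\frac{\mu^5}5\Bigr),
\]
with equality at $u=U$. Take $u=U+tw$ with $w\perp\phi_1^2,\phi_2^2$. Eigenvalues that emerge from zero can be dropped, since $\mathcal F(\mu)>0$ for small $\mu>0$. Perturbation theory gives
\[
\mu_1=1+O(t^2),\qquad\mu_2=\alpha+\frac{k^2t^2}{2\alpha\|A\|^2}\langle H^{-1}Aw,Aw\rangle+O(t^3),
\]
where $H^{-1}$ is taken on $A^\perp$. We have $\mathcal F'(1)=0$ and $\mathcal F'(\alpha)=12\alpha\|A\|^2$. Comparing the terms of order $t^2$ yields $\langle Lw,w\rangle\ge2k\langle H^{-1}Aw,Aw\rangle$, which extends to $w\in H^1$ by density. With $\zeta=z_1-kH^{-1}Aw$,
\[
\langle\mathcal L\mathbf v,\mathbf v\rangle=\langle Lw,w\rangle-2k\langle H^{-1}Aw,Aw\rangle+\tfrac2k\langle H\zeta,\zeta\rangle+\tfrac2k\langle Hz_2,z_2\rangle.
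\]
This is nonnegative under the four conditions $w\perp\phi_1^2,\phi_2^2$ and $\zeta,z_2\perp\phi_1$.

\underline{Step 2: the generalized kernel contains two negative directions.} The pair $\beta^2(U,A)(\beta y;\alpha/\beta)$ solves \eqref{ode} with $4\beta^2$ in place of $4$. Let $e_1$ be its derivative at $\beta=1$, and let $e_2=\partial_\alpha(U,A)$ and $e_3=(0,A)$. Then
\[
\mathcal L_0e_1=(-8U,0),\qquad\mathcal L_0e_2=(0,-24\alpha A),\qquad\mathcal L_0e_3=(-2A^2,0).
\]
By \eqref{prod} and \eqref{ids}, we have $L(\phi_2^2)'=-kA^2Y$ and $H(AY)=-2A(\phi_2^2)'$. Hence the kernel of $\mathcal L_0$ contains
\[
(U',A')\qquad\text{and}\qquad\bigl((\phi_2^2)',-\tfrac k2AY\bigr).
\]
The second components of these vectors are even, so they lie in the range of $H$. Also $\mathcal L(0,0,A)=0$. We can therefore add to each $e_j$ a third component of size $O(\ve)$, so that the resulting vector $\mathbf e_j$ satisfies $\mathcal J\mathcal L\mathbf e_j\in\ker\mathcal L$.

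We have $\langle\mathcal L\mathbf e_i,\mathbf e_j\rangle=M_{ij}+O(\ve^2)$, where $M_{ij}=\langle\mathcal L_0e_i,e_j\rangle$. Here $M_{13}=M_{33}=0$ and $M_{23}=-24\alpha\|A\|^2\ne0$. By the first trace formula,
\[
M_{11}=-4\,\partial_\beta\bigl[192(\beta^3+\alpha^3)\bigr]_{\beta=1}<0.
\]
Thus $\det(M_{ij})=-M_{11}M_{23}^2>0$, and the matrix has exactly two negative eigenvalues. For small $\ve$, the span of the $\mathbf e_j$ contains a plane on which $\mathcal L$ is negative definite.

\underline{Step 3: conclusion.} Let $\mathbf v$ and $\bar{\mathbf v}$ be the eigenvectors for $\pm i(\kappa^3+4\kappa)$. By Proposition \ref{p3}, $\langle\mathcal L\mathbf v,\mathbf v\rangle\to E/k<0$. The operator $\mathcal J\mathcal L$ is skew-symmetric for the form $\langle\mathcal L\cdot,\cdot\rangle$. Hence $\mathbf v$, $\bar{\mathbf v}$, and the plane from Step 2 are mutually orthogonal for this form, and they span a negative subspace of dimension four. By Step 1, the form is nonnegative on its orthogonal complement.

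An eigenvector $\mathbf u$ with $\Re\lambda>0$ would lie in this complement and satisfy $\langle\mathcal L\mathbf u,\mathbf u\rangle=0$. The Cauchy--Schwarz inequality would then give $\mathcal L\mathbf u=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{p3}, the real-analytic function $G$ has an infinite discrete set of zeros tending to infinity. By Proposition \ref{p4}, each large zero gives a spectrally stable wave through \eqref{epsk}, and the corresponding speeds tend to zero. They include speeds
\[
c_N\sim4(1-\alpha^2)^2\Bigl(\frac{\xi}{\pi N}\Bigr)^6,\qquad N\to\infty.
\]
Conversely, suppose that the wave is spectrally stable at a small speed. Lemma \ref{l1} gives a real zero of $f$ with vanishing radiation amplitude. This solution also solves the equation with $R_0$, so $G(\kappa)=0$ and \eqref{epsk} holds. At all other small speeds the wave is therefore spectrally unstable, and it is orbitally unstable by Lemma \ref{l2}.
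\end{proof}

\end{document}
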